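\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmG}{\mathrm G}
\newcommand{\rmj}{\mathrm j}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Vanishing of the Hilbert coefficients of $\mathbf j$-transforms}
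\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xx$ be a partial system of parameters of a finite module $M$ over a Noetherian local ring, and suppose that its higher Koszul homology has finite length. We prove that, when $M$ is unmixed, the coefficient $\rmj_1(\xx;M)$ of the $\mathbf j$-transform vanishes if and only if $\xx$ is $M$-regular. This is a conjecture of Goto, Hong and Vasconcelos, with two of its hypotheses removed. For arbitrary $M$ we determine when $\rmj_1$ vanishes and find its exact lower bound. For $d$-sequences we treat all the coefficients and classify the $\mathbf j$-polynomials of unmixed modules. The condition on the Koszul homology cannot be dropped, even for complete local domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\ne(0)$ be a finite module of dimension $d$ over a Noetherian local ring $(R,\m,k)$, and let $I$ be the ideal generated by a partial system of parameters $\xx=x_1,\ldots,x_r$ of $M$. The {\em $\mathbf j$-transform} of $M$ is the graded module
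\[ \rmH_I(M)=\rmH^0_\m(\gr_I(M)), \]
which goes back to Achilles and Manaresi \cite{AM}. Its components have finite length, and the {\em $\mathbf j$-function} $\psi^M_I(n)=\sum_{\ell\le n}\lambda(\rmH_I(M)_\ell)$ agrees for large $n$ with the {\em $\mathbf j$-polynomial}
\[ \sum_{i=0}^r(-1)^i\,\rmj_i(\xx;M)\binom{n+r-i}{r-i}. \]

When $r=d$, the $\rmj_i$ are the usual Hilbert coefficients of a parameter ideal. In that case $\rmj_1\le0$ by \cite{MSV}. Moreover, an unmixed module with $\rmj_1=0$ is Cohen-Macaulay, by a theorem of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos (\cite{G1}, \cite[Theorem 3.1]{G2}). As in those papers, $M$ is {\em unmixed} if $\dim\widehat R/\p=d$ for every associated prime $\p$ of the completion $\widehat M$.

Goto, Hong and Vasconcelos \cite{GHV} asked how much of this survives for $r<d$. Their questions concern the following points.
\begin{itemize}
\item[(i)] The values taken by $\dim\rmH_I(M)$.
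\item[(ii)] The sign of $\rmj_1(\xx;M)$ when $\dim\rmH_I(M)=r$.
\item[(iii)] The hypotheses under which $\rmj_1(\xx;M)=0$ makes $\xx$ regular.
\end{itemize}
They call $\xx$ {\em amenable} when the Koszul homology $\rmH_i(\xx;M)$ has finite length for $i>0$, and they proposed this answer to (iii).

\begin{Conjecture}[{\cite[Conjecture 1.1]{GHV}}]\label{conj}
If $M$ is unmixed and $\xx$ is an amenable $d$-sequence relative to $M$ with $\dim\rmH_I(M)=r$ and $\rmj_1(\xx;M)=0$, then $\xx$ is $M$-regular.
\end{Conjecture}

They proved it when $r\le3$, when $\depth M\ge r-1$, and when $M$ has finite local cohomology (\cite[Corollary 4.9, Theorems 4.10 and 4.13]{GHV}). The problem is reviewed in the survey \cite[Section 8]{HM}, and we know of no later progress.

We prove the conjecture without the $d$-sequence hypothesis and without the hypothesis on $\dim\rmH_I(M)$. It is a special case of a criterion valid for all modules. For $0\le s\le d$, let $U_s(M)$ be the largest submodule of $\widehat M$ of dimension less than $s$, and put
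\[ M^{[s]}=\widehat M/U_s(M). \]
Thus $M^{[0]}=\widehat M$, and $M^{[s]}=\widehat M$ for all $s$ if $M$ is unmixed.

\begin{Theorem}\label{main}
Let $\xx=x_1,\ldots,x_r$, $r\ge1$, be an amenable partial system of parameters of $M$, and let $0\le i\le r$. If $i\ge2$, assume also that $\xx$ is a $d$-sequence relative to $M$. Then $(-1)^i\rmj_i(\xx;M)\ge0$, and
\[ \rmj_i(\xx;M)=0\quad\Longleftrightarrow\quad\depth M^{[r-i]}>r-i. \]
In particular, if $M$ is unmixed, then $\rmj_1(\xx;M)=0$ if and only if $\xx$ is an $M$-regular sequence.
\end{Theorem}

The proof has two steps. Section 2 establishes a hyperplane section formula for $\mathbf j$-transforms. For $r\ge2$ and suitable generators of $I$, it converts the equation $\rmj_1=0$ into $\rmH^1_\m(M/(x_1,\ldots,x_{r-2})M)=(0)$. Section 3 shows that the vanishing of this single module is a depth condition. The induction used there is modeled on that of \cite{G1,G2}. It works for $r<d$ because the new condition lets us change the generators, and because amenability keeps their ideal out of the finitely many primes that would obstruct the induction. Section 4 completes the proof and answers (i) for amenable systems.

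Section 5 is about the size of the coefficients. For $i<r$ we prove
\[ \sup_{\xx}\,(-1)^i\rmj_i(\xx;M)=\sum_{j=1}^{r-i}\binom{r-i-1}{j-1}\lambda\bigl(\rmH^j_\m(M^{[r-i]})\bigr), \]
where $\xx$ runs over the sequences allowed in Theorem \ref{main} and both sides may be infinite (Theorem \ref{sup}). We then show that the amenable systems of length $r<d$ have finitely many $\mathbf j$-functions exactly when $\rmH^j_\m(M)$ has finite length for $j\le r$ (Theorem \ref{finite}). The earlier result \cite[Theorem 5.1]{GHV} covers only $d$-sequences, and its converse half assumes that $M$ has a system of parameters which is a strong $d$-sequence.

Section 6 shows that these results are sharp. We list all the $\mathbf j$-polynomials of amenable $d$-sequences on unmixed modules for $r<d$ (Theorem \ref{class}). We also construct complete local domains in which, for lack of amenability, $\rmj_1$ is positive or the conclusion of Conjecture \ref{conj} fails.

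\section{Amenable sequences and hyperplane sections}

We write $h^i(M)=\lambda(\rmH^i_\m(M))$, which may be infinite. The {\em dimension} of a prime $\p$ is $\dim R/\p$, and the zero module has dimension $-\infty$. For $\xx=x_1,\ldots,x_r$ in $\m$ we put $I=(\xx)$ and $I_s=(x_1,\ldots,x_s)$. The case $r=0$ is allowed. Recall that $\xx$ is a {\em $d$-sequence} relative to $M$ if $I_{s-1}M:_Mx_sx_t=I_{s-1}M:_Mx_t$ whenever $s\le t$. It is {\em filter regular} if each $(I_{s-1}M:_Mx_s)/I_{s-1}M$ has finite length.

We shorten ``amenable partial system of parameters'' to {\em amenable sequence}. Localizing the Koszul complex shows that a sequence $\xx$ of $r\le d$ elements of $\m$ is an amenable sequence of $M$ if and only if
\begin{equation}\label{A}
\xx\ \text{is $M_\p$-regular for every }\p\in\Supp(M/IM)\setminus\{\m\}.
\end{equation}
(Condition \eqref{A} already forces $\dim M/IM=d-r$.) In particular, filter regular sequences of length at most $d$ are amenable.

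\begin{Lemma}\label{gens}
Let $\xx$ be an amenable sequence of $M$ of length $r\ge1$.
\begin{enumerate}
\item[{\rm(1)}] Any $r$ generators of $I$ form an amenable sequence of $M$, and $x_2,\ldots,x_r$ is an amenable sequence of $M/x_1M$.
\item[{\rm(2)}] If $\p\in\Supp M\setminus\{\m\}$ and $\depth M_\p<r$, then $I\not\subseteq\p$.
\item[{\rm(3)}] Given finitely many primes not containing $I$, there is a filter regular sequence $y_1,\ldots,y_r$ generating $I$ with $y_1$ in none of them.
\item[{\rm(4)}] $\xx$ is $M$-regular if and only if $\depth M\ge r$.
\item[{\rm(5)}] If $\xx$ is a $d$-sequence relative to $M$, then it is filter regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertions (1) and (2) follow from \eqref{A}.

(3) By (2), no prime in $\Ass M\setminus\{\m\}$ contains $I$. By prime avoidance in the form \cite[Theorem 124]{K}, some $y_1\in x_1+(x_2,\ldots,x_r)$ avoids these primes and the given ones. Now use (1) and induction on $r$.

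(4) A filter regular element on a module of positive depth is regular. So if $\depth M\ge r$, the generators in (3) form a regular sequence, and hence so does $\xx$. The converse is clear.

(5) The module $(I_{s-1}M:_Mx_s)/I_{s-1}M$ is killed by $I$, so \eqref{A} shows that it is supported in $\{\m\}$.
\end{proof}

Let $x$ be filter regular on $M$. Since $(0):_Mx$ has no higher local cohomology, there are exact sequences
\begin{equation}\label{les}
0\to\rmH^i_\m(M)/x\rmH^i_\m(M)\to\rmH^i_\m(M/xM)\to(0):_{\rmH^{i+1}_\m(M)}x\to0\qquad(i\ge0).
\end{equation}
The case $i=0$ gives
\begin{equation}\label{h0}
h^0(M/xM)-\lambda((0):_Mx)=\lambda\bigl((0):_{\rmH^1_\m(M)}x\bigr).
\end{equation}
By Lemma \ref{gens} (3) and repeated use of \eqref{les}, every amenable sequence of length $r$ satisfies
\begin{equation}\label{bound}
h^1(M/IM)\le\sum_{j=0}^r\binom rj h^{j+1}(M).
\end{equation}

\subsubsection*{Generation in degree zero}
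For the rest of this section $\xx$ is an amenable sequence of $M$ of length $r$. We regard $\rmG=\gr_I(M)$ and $\rmH=\rmH_I(M)$ as modules over $S=R[T_1,\ldots,T_r]$, with $T_s$ acting as the initial form of $x_s$. For $d$-sequences, the first assertion below is \cite[Theorem 2.9]{GHV}.

\begin{Proposition}\label{deg0}
We have $\rmH=S\cdot\rmH_0$, and $\rmG/\rmH\cong N[T_1,\ldots,T_r]$ with $N=(M/IM)/\rmH^0_\m(M/IM)$.
\end{Proposition}

\begin{proof}
By \eqref{A}, the natural surjection $\pi:(M/IM)[T_1,\ldots,T_r]\to\rmG$ is bijective at every prime $\p\ne\m$ of $R$. Its kernel is therefore $\m$-torsion, so $\pi^{-1}(\rmH)=\rmH^0_\m(M/IM)[T_1,\ldots,T_r]$. Both assertions follow.
\end{proof}

\begin{Lemma}\label{small}
Let $U\subseteq M$ be a submodule with $\dim U\le r$ and $\dim U<d$. Then $U/IU$ has finite length, $\xx$ is an amenable sequence of $M/U$, and there is an exact sequence
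\[ 0\to\bigoplus_{n\ge0}\frac{U\cap I^nM}{U\cap I^{n+1}M}\to\rmH_I(M)\to\rmH_I(M/U)\to0. \]
If $U$ has finite length, then $\psi^M_I(n)=\psi^{M/U}_I(n)+\lambda(U)$ for $n\gg0$.
\end{Lemma}

\begin{proof}
Suppose that $\p\ne\m$ lies in $\Supp(U/IU)$, and choose $\q\in\Ass U\subseteq\Ass M$ with $\q\subseteq\p$. Then
\[ r\le\depth M_\p\le\dim R_\p/\q R_\p<\dim R/\q\le r, \]
which is absurd. So $U_\p=(0)$ for all $\p\ne\m$ containing $I$, which gives the first two assertions. The direct sum is the kernel of $\gr_I(M)\to\gr_I(M/U)$. It is $\m$-torsion, and this gives the exact sequence. Finally, if $U$ has finite length, then $U\cap I^nM=(0)$ for $n\gg0$.
\end{proof}

\subsubsection*{Hyperplane sections}
The next result carries Singh's formula \cite{Si} over to $\mathbf j$-transforms.

\begin{Proposition}\label{singh}
Let $r\ge1$ and $\Mbar=M/x_1M$. For every $n\ge0$ the module $B_n=(I^{n+1}M:_Mx_1)/I^nM$ has finite length, and
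\[ \lambda(\rmH_n)=\psi^{\Mbar}_I(n)-\lambda(B_n). \]
\end{Proposition}

\begin{proof}
For $\p\ne\m$ the element $T_1$ acts injectively on $\rmG_\p$, so $(B_n)_\p=(0)$. Let $n\ge1$. Multiplication by $x_1$ maps the exact sequence
\[ 0\to\rmG_{n-1}\to M/I^nM\to M/I^{n-1}M\to0 \]
to the same sequence with $n+1$ in place of $n$. The snake lemma gives an exact sequence
\[ 0\to[(0):_\rmG T_1]_{n-1}\to B_n\to B_{n-1}\to[\rmG/T_1\rmG]_n\to\gr_I(\Mbar)_n\to0. \]
Its first three terms have finite length, so it stays exact under $\rmH^0_\m(-)$.

By Proposition \ref{deg0}, $T_1$ acts injectively on $\rmG/\rmH$, with a cokernel that has no $\m$-torsion. Hence $(0):_\rmG T_1=(0):_\rmH T_1$ and $\rmH^0_\m(\rmG/T_1\rmG)=\rmH/T_1\rmH$. Counting lengths, we find
\begin{align*}
\lambda(\rmH_n)-\lambda(\rmH_{n-1})
&=\lambda([\rmH/T_1\rmH]_n)-\lambda([(0):_\rmH T_1]_{n-1})\\
&=\lambda(\rmH_I(\Mbar)_n)-\lambda(B_n)+\lambda(B_{n-1}).
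\end{align*}
Sum these equalities, noting that $\rmH_0=\rmH_I(\Mbar)_0$ and $B_0=(0)$.
\end{proof}

The element $x_1$ is {\em superficial} for $M$ if $T_1$ acts injectively on $\rmG_n$ for $n\gg0$. The Artin-Rees lemma then gives $B_n\cong(0):_Mx_1$ for $n\gg0$ (see \cite[Section 8.5]{HS}). So $x_1$ is filter regular, and
\begin{equation}\label{superf}
\lambda(\rmH_n)=\psi^{\Mbar}_I(n)-\lambda((0):_Mx_1)\qquad(n\gg0).
\end{equation}
If $k$ is infinite, the $r$ generators of $I$ can be chosen to form a {\em superficial sequence}, meaning that each $x_s$ is superficial for $M/I_{s-1}M$.

For a filter regular sequence $\xx$ we put
\[ \kappa_0(\xx;M)=h^0(M),\qquad
\kappa_s(\xx;M)=\lambda\bigl((0):_{\rmH^1_\m(M/I_{s-1}M)}x_s\bigr)\quad(1\le s\le r). \]
These numbers are finite by \eqref{h0}.

\begin{Corollary}\label{kappa}
Let $0\le i\le r$. The equality $(-1)^i\rmj_i(\xx;M)=\kappa_{r-i}(\xx;M)$ holds in each of the following cases.
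\begin{enumerate}
\item[{\rm(a)}] $i\le1$ and $\xx$ is a superficial sequence.
\item[{\rm(b)}] $\xx$ is a $d$-sequence relative to $M$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) We use induction on $r\ge i$. The case $r=i=0$ is trivial. If $r=i=1$, then $x_1$ is regular on $M/\rmH^0_\m(M)$, whose $\mathbf j$-function is thus a constant multiple of $n+1$. Lemma \ref{small} gives $-\rmj_1(\xx;M)=h^0(M)$.

Let $r>i$ and $\xx'=x_2,\ldots,x_r$, and compare coefficients in \eqref{superf}. If $r=i+1$, we get
\[ (-1)^i\rmj_i(\xx;M)=(-1)^i\rmj_i(\xx';\Mbar)-\lambda((0):_Mx_1)=h^0(\Mbar)-\lambda((0):_Mx_1), \]
which is $\kappa_1(\xx;M)$ by \eqref{h0}. If $r\ge i+2$, we get $\rmj_i(\xx;M)=\rmj_i(\xx';\Mbar)$, while $\kappa_{r-i}(\xx;M)=\kappa_{r-1-i}(\xx';\Mbar)$ by definition.

(b) By \cite[Lemma 4.6 and Theorem 4.7]{GHV}, $(-1)^r\rmj_r(\xx;M)=h^0(M)$ and
\begin{equation}\label{ghv}
(-1)^i\rmj_i(\xx;M)=h^0(M/I_{r-i}M)-h^0(M/I_{r-i-1}M)\qquad(i<r).
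\end{equation}
On $L=M/I_{s-1}M$ the element $x_s$ is filter regular and $(0):_Lx_s=(0):_Lx_s^2$. Hence $(0):_Lx_s=\rmH^0_\m(L)$, and \eqref{h0} finishes the proof.
\end{proof}

\section{Local cohomology: A rigidity theorem}

This section is devoted to the following result.

\begin{Theorem}\label{rigid}
Let $1\le s\le d$, and let $\yy=y_1,\ldots,y_{s-1}$ be an amenable sequence of $M$. Then $\rmH^1_\m(M/(\yy)M)=(0)$ if and only if $\depth M^{[s]}>s$.
\end{Theorem}

We need some facts about the modules $M^{[s]}$. Note that $U_s(M)$ is the only submodule of $\widehat M$ of dimension less than $s$ whose quotient has no associated prime of dimension less than $s$.

Suppose that $R$ is a quotient of a regular local ring $A$, and put $K^i(M)=\Ext_A^{\dim A-i}(M,A)$. For a prime $\p$ of dimension $e$, local duality gives
\begin{equation}\label{dual}
K^i(M)_\p\ne(0)\quad\Longleftrightarrow\quad\rmH^{i-e}_{\p R_\p}(M_\p)\ne(0).
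\end{equation}
Hence $\dim K^i(M)\le i$, with equality exactly when $M$ has an associated prime of dimension $i$.

\begin{Remark}\label{base}
Let $A\to A'$ be a flat local homomorphism of Noetherian local rings with $\m_AA'=\m_{A'}$. Then $A'$ is regular and $K^i(M\otimes_AA')=K^i(M)\otimes_AA'$. So the associated primes of $M$ and of $M\otimes_AA'$ have the same set of dimensions.

For arbitrary $R$, write $\widehat R$ as a quotient of a regular local ring $A$, and let $A'$ be the completion of $A[X]_{\m_AA[X]}$. Then $R'=\widehat R\otimes_AA'$ is complete with infinite residue field, and $(M\otimes_RR')^{[s]}=M^{[s]}\otimes_{\widehat R}R'$. Passing to $R'$ also preserves lengths, depths, amenability, $d$-sequences and $\mathbf j$-functions.
\end{Remark}

The next lemma is a variant of observations of Goto and Nakamura \cite{GNa} on unmixed rings.

\begin{Lemma}\label{bad}
Let $R$ be complete and $s\ge2$. Suppose that every associated prime of $M$ has dimension at least $s$.
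\begin{enumerate}
\item[{\rm(1)}] $h^1(M)<\infty$.
\item[{\rm(2)}] The set $\Sigma_s(M)=\{\p\mid\depth M_\p=1,\ 1\le\dim R/\p\le s-2\}$ is finite.
\item[{\rm(3)}] If $x\in\m$ is $M$-regular and lies in no prime of $\Sigma_s(M)$, then $\Mbar=M/xM$ satisfies $\Mbar^{[s-1]}=\Mbar/\rmH^0_\m(\Mbar)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\dim K^i(M)<i$ for $i<s$. The case $i=1$ gives (1) by local duality. If $\p\in\Sigma_s(M)$ has dimension $e$, then $\p\in\Supp K^{e+1}(M)$ by \eqref{dual}. As $\dim K^{e+1}(M)\le e$, it is a minimal prime of that module. This proves (2).

For (3), a prime $\p\in\Ass\Mbar\setminus\{\m\}$ contains $x$ and satisfies $\depth M_\p=1$. It is not in $\Sigma_s(M)$, so its dimension is at least $s-1$.
\end{proof}

\begin{Lemma}\label{reduce}
In the setting of Theorem \ref{rigid}, $\yy$ is an amenable sequence of $N=M^{[s]}$, and $\rmH^1_\m(M/(\yy)M)\cong\rmH^1_\m(N/(\yy)N)$.
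\end{Lemma}

\begin{proof}
Apply Lemma \ref{small} to $U=U_s(M)\subseteq\widehat M$. It shows that $\yy$ is amenable on $N$ and that $U/(\yy)U$ has finite length. So the surjection $\widehat M/(\yy)\widehat M\to N/(\yy)N$ has a kernel of finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{reduce} we may assume that $R$ is complete and $M=M^{[s]}$. In particular $\rmH^0_\m(M)=(0)$. If $\depth M>s$, then $\yy$ is regular by Lemma \ref{gens} (4), so $\depth M/(\yy)M\ge2$.

Conversely, suppose that $\rmH^1_\m(M/(\yy)M)=(0)$. We argue by induction on $s$, the case $s=1$ being clear. Let $s\ge2$. No prime of $\Sigma_s(M)$ contains $(\yy)$. Indeed, the set is empty for $s=2$. For $s\ge3$ its members satisfy $\depth M_\p=1<s-1$, and Lemma \ref{gens} (2) applies.

The hypothesis depends only on the ideal $(\yy)$. By Lemmas \ref{gens} (3) and \ref{bad} (2), we may therefore assume that $y_1$ is $M$-regular and lies in no prime of $\Sigma_s(M)$. Put $\Mbar=M/y_1M$. The induction hypothesis, applied to the amenable sequence $y_2,\ldots,y_{s-1}$ of $\Mbar$, gives $\depth\Mbar^{[s-1]}\ge s$. By Lemma \ref{bad} (3),
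\[ \rmH^i_\m(\Mbar)=(0)\qquad(1\le i\le s-1). \]
Now use \eqref{les}. For $2\le i\le s$, the element $y_1$ acts injectively on the $\m$-torsion module $\rmH^i_\m(M)$, which must then be zero. Also $\rmH^1_\m(M)=y_1\rmH^1_\m(M)$, so $\rmH^1_\m(M)=(0)$ by Lemma \ref{bad} (1) and Nakayama's lemma. Thus $\depth M>s$.
\end{proof}

\section{Vanishing of $\mathbf j$-coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{base} we may assume that $k$ is infinite. If $i\le1$, replace $\xx$ by a superficial sequence generating $I$. Put $s=r-i$. Corollary \ref{kappa} gives $(-1)^i\rmj_i(\xx;M)=\kappa_s(\xx;M)\ge0$.

If $s=0$, this number is $h^0(M)$, which vanishes exactly when $\depth\widehat M>0$. If $s\ge1$, it vanishes exactly when the $\m$-torsion module $\rmH^1_\m(M/I_{s-1}M)$ is zero. The sequence $x_1,\ldots,x_{s-1}$ is filter regular, hence amenable, so Theorem \ref{rigid} shows that this is equivalent to $\depth M^{[s]}>s$.

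If $M$ is unmixed, the condition for $i=1$ reads $\depth M\ge r$. The last assertion follows from Lemma \ref{gens} (4).
\end{proof}

This proves Conjecture \ref{conj}, and with it the weak version stated in \cite{GHV}. For $r=d$ and $i=1$ we recover \cite[Theorems 3.1 and 3.7]{G2}. The theorem also shows exactly how much of the unmixedness is needed.

\begin{Corollary}\label{exact}
An amenable sequence $\xx$ of $M$ of length $r\ge1$ is $M$-regular if and only if $\rmj_1(\xx;M)=0$ and $\widehat M$ has no associated prime of dimension at most $r-2$.
\end{Corollary}

\begin{proof}
The condition on associated primes says that $M^{[r-1]}=\widehat M$, and it holds whenever $\depth M\ge r$. Apply Theorem \ref{main} and Lemma \ref{gens} (4).
\end{proof}

\subsubsection*{Dimension of the $\mathbf j$-transform}
For amenable sequences, the answer to question (i) depends only on $M$ and $r$.

\begin{Corollary}\label{dim}
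Let $\xx$ be an amenable sequence of $M$ of length $r\ge1$.
\begin{enumerate}
\item[{\rm(1)}] If $\depth M^{[r]}\le r$, then $\dim\rmH_I(M)=r$.
\item[{\rm(2)}] If $\depth M^{[r]}>r$, then $\rmH_I(M)\cong\gr_I(U_r(M))$, and this module has dimension $\dim U_r(M)<r$.
\end{enumerate}
In particular, if $M$ is unmixed, then $\rmH_I(M)$ is zero or has dimension $r$.
\end{Corollary}

\begin{proof}
Assertion (1) is the case $i=0$ of Theorem \ref{main}. For (2) we may assume that $R$ is complete. Put $U=U_r(M)$ and $N=M/U$. By Lemmas \ref{small} and \ref{gens} (4), $\xx$ is $N$-regular and $\depth N/IN>0$. Hence $\rmH_I(N)=(0)$ by Proposition \ref{deg0}. Since $\xx$ is regular on $M/U$, we also have $U\cap I^nM=I^nU$ for all $n$. The exact sequence of Lemma \ref{small} now gives $\rmH_I(M)\cong\gr_I(U)$.
\end{proof}

\subsubsection*{Arbitrary partial systems of parameters}
Amenability can be dispensed with if $\rmj_1$ is also computed at the non-maximal primes.

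\begin{Corollary}\label{local}
Let $M$ be unmixed, and let $\xx$ be any partial system of parameters of $M$ of length $r\ge1$. Then $\rmj_1(\xx;M_\p)<0$ for every minimal prime $\p$ of $\rmH_1(\xx;M)$. Consequently $\xx$ is $M$-regular if and only if $\rmj_1(\xx;M_\p)=0$ for all $\p\in\Supp(M/IM)$.
\end{Corollary}

\begin{proof}
Let $P$ be a minimal prime of $\p\widehat R$. The map $R_\p\to\widehat R_P$ is flat with Artinian closed fiber. So it multiplies $\mathbf j$-functions by a positive constant, and $P$ is a minimal prime of $\rmH_1(\xx;\widehat M)$. We may thus assume that $R$ is complete.

Then $R$ is catenary, and every associated prime of $M_\p$ has dimension $d-\dim R/\p\ge r$. Since $R_\p$ is a quotient of a regular local ring, $M_\p$ is unmixed by Remark \ref{base}. As $\rmH_1(\xx;M_\p)$ is nonzero of finite length, $\xx$ is an amenable sequence of $M_\p$ that is not regular. Theorem \ref{main} gives $\rmj_1(\xx;M_\p)<0$. The last assertion follows, because regular sequences have $\rmj_1=0$.
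\end{proof}

\section{Exact bounds for $\mathbf j$-coefficients}

We define elements of $\mathbb N\cup\{\infty\}$ by
\[ \beta_0(M)=h^0(M),\qquad\beta_s(M)=\sum_{j=1}^s\binom{s-1}{j-1}h^j(M^{[s]})\quad(1\le s\le d). \]
Sums of this shape occur as upper bounds in \cite[Lemma 2.4]{GNi}, \cite[Theorem 4.5]{G2} and the proof of \cite[Theorem 5.1]{GHV}. We show that they give the least upper bounds for every module.

\begin{Theorem}\label{sup}
Let $0\le i\le r\le d$ and $r\ge1$. The supremum of $(-1)^i\rmj_i(\xx;M)$ over the amenable $d$-sequences $\xx$ of $M$ of length $r$ is $\beta_{r-i}(M)$. If $i\le1$, the supremum over all amenable sequences of length $r$ is the same.
\end{Theorem}

The extremal sequences come from the following construction, which adapts the proof of \cite[Lemma 4.1]{G2}.

\begin{Lemma}\label{construct}
Let $0\le s\le r\le d$, and let $c\le\beta_s(M)$ and $\ell\ge1$ be integers. Let $\Sigma$ be a finite set of non-maximal primes, and put $E=\m^\ell\setminus\bigcup_{\p\in\Sigma}\p$. Then $M$ has a filter regular $d$-sequence $\xx$ of length $r$, with all its terms in $E$, such that $\kappa_s(\xx;M)\ge c$.
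\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and $N=M^{[s]}$. Increase $\ell$ so that $\m^\ell\rmH^0_\m(M)=(0)$. Add to $\Sigma$ the non-maximal associated primes of $M$ and, if $s\ge2$, the contractions to $R$ of the primes in $\Sigma_s(N)$. Then $E$ is nonempty and closed under multiplication, and $(0):_Ma=\rmH^0_\m(M)$ for all $a\in E$.

Fix $y\in E$ and put $M_n=M/y^nM$. By induction, $M_n$ has filter regular $d$-sequences $\xx'=x_2,\ldots,x_r$ in $E$. For any such $\xx'$, the sequence $\xx=y^n,\xx'$ is a filter regular $d$-sequence of $M$, by the property of $E$ just noted. This settles the case $s=0$. If $s=1$, then $\kappa_1(\xx;M)$ is the length of $(0):_{\rmH^1_\m(M)}y^n$, which tends to $h^1(M)=\beta_1(M)$ as $n$ grows.

Let $s\ge2$. Since $\kappa_s(\xx;M)=\kappa_{s-1}(\xx';M_n)$, by induction it suffices to find $n$ with $\beta_{s-1}(M_n)\ge c$. The element $y$ is filter regular on $\widehat M$. Hence it is $N$-regular, and $\dim U_s(M)/y^nU_s(M)\le s-2$. It follows that $M_n^{[s-1]}=(N/y^nN)^{[s-1]}$. Lemma \ref{bad} (3) then gives
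\[ \beta_{s-1}(M_n)=\sum_{j=1}^{s-1}\binom{s-2}{j-1}h^j(N/y^nN). \]
If $h^1(N),\ldots,h^s(N)$ are finite, then for $n\gg0$ we have $h^j(N/y^nN)=h^j(N)+h^{j+1}(N)$ by \eqref{les}, and the sum equals $\beta_s(M)$. Otherwise Lemma \ref{bad} (1) shows that $h^{j+1}(N)=\infty$ for some $1\le j\le s-1$. In that case $h^j(N/y^nN)$ is at least the length of $(0):_{\rmH^{j+1}_\m(N)}y^n$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sup}]
Put $s=r-i$. By Lemma \ref{construct} and Corollary \ref{kappa} (b), both suprema are at least $\beta_s(M)$. For the opposite inequality we may assume, as in the proof of Theorem \ref{main}, that $\xx$ is filter regular and $(-1)^i\rmj_i(\xx;M)=\kappa_s(\xx;M)$. The case $s=0$ is clear. For $s\ge1$, Lemma \ref{reduce} and \eqref{bound} give
\[ \kappa_s(\xx;M)\le h^1(M/I_{s-1}M)=h^1(M^{[s]}/I_{s-1}M^{[s]})\le\beta_s(M).\qedhere \]
\end{proof}

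\subsubsection*{Finiteness of the set of $\mathbf j$-functions}
We now bound all the coefficients at once, for all amenable sequences.

\begin{Theorem}\label{finite}
For $1\le r<d$ the following conditions are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $h^j(M)<\infty$ for $1\le j\le r$.
\item[{\rm(2)}] The amenable sequences of $M$ of length $r$ have only finitely many $\mathbf j$-functions.
\item[{\rm(3)}] The coefficients $\rmj_0,\ldots,\rmj_{r-1}$ are bounded on the amenable $d$-sequences of $M$ of length $r$.
\end{enumerate}
If $M$ is unmixed, it is enough in {\rm(3)} that $\rmj_0$ be bounded.
\end{Theorem}

The proof passes through a bound on regularity, as do the finiteness theorems of Srinivas and Trivedi \cite{ST} and of Linh and Trung \cite{LT} for $\m$-primary ideals. We use the following consequence of Gotzmann's regularity theorem (\cite{Go}, \cite[Theorem 4.3.2]{BH}). For each polynomial $P$ there is an integer $g(P)\ge1$ such that every standard graded algebra $C$ over a field, of positive depth and with Hilbert polynomial $P$, has Hilbert function $P(n)$ for all $n\ge g(P)$.

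\begin{Lemma}\label{gotz}
Let $\xx$ be an amenable sequence of $M$, let $\rmH=\rmH_I(M)$, and let $P$ be a polynomial.
\begin{enumerate}
\item[{\rm(1)}] If $\lambda(\rmH_n)=P(n)$ for $n\gg0$, then $\lambda(\rmH_n)\ge P(n)$ for $n\ge g(P)$.
\item[{\rm(2)}] If $\psi^M_I(n)=P(n)$ for $n\gg0$, then $\psi^M_I(n)=P(n)$ for $n\ge g(P)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $P\ne0$. By Proposition \ref{deg0}, a composition series of $\rmH_0$ generates a filtration of $\rmH$ whose factors $C^{(1)},\ldots,C^{(b)}$ are graded quotients of $k[T_1,\ldots,T_r]$. The subring
\[ C=k\oplus\bigoplus_{n\ge1}\bigl(C^{(1)}_n\times\cdots\times C^{(b)}_n\bigr) \]
of their product is standard graded, and $\dim_kC_n=\lambda(\rmH_n)$ for $n\ge1$. Gotzmann's theorem for $C/\rmH^0_{C_+}(C)$ gives (1).

For (2), make the same construction with the polynomial rings $C^{(j)}[T_0]$. The resulting algebra has Hilbert function $\psi^M_I(n)$ for $n\ge1$, and $(T_0,\ldots,T_0)$ is a nonzerodivisor on it.
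\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1) For $1\le s\le r$ we have $h^s(M)=h^s(M^{[s]})\le\beta_s(M)$, and this is finite by Theorem \ref{sup}. If $M$ is unmixed, the finiteness of $\beta_r(M)$ alone gives (1).

(1) $\Rightarrow$ (2) Put $b_r(M)=\sum_{j=0}^r\binom rjh^j(M)$. For integers $r,b\ge0$, let $\mathcal F(r,b)$ be the set of $\mathbf j$-functions of amenable sequences of length $r$ of modules $M$ with $b_r(M)\le b$, over all Noetherian local rings. We show by induction on $r$ that $\mathcal F(r,b)$ is finite. For $r=0$ it consists of constants at most $b$.

Let $r\ge1$. We may assume that $k$ is infinite and that $x_1$ is superficial for $L=M/\rmH^0_\m(M)$, hence $L$-regular. By \eqref{les}, $b_{r-1}(L/x_1L)\le b_r(L)\le b$. So $\varphi=\psi_I^{L/x_1L}$ belongs to the finite set $\mathcal F(r-1,b)$. Let $P$ be its polynomial. By Proposition \ref{singh} and \eqref{superf},
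\[ 0\le\lambda(\rmH_I(L)_n)\le\varphi(n)\quad\text{for all }n, \]
with equality on the right for $n\gg0$. The two parts of Lemma \ref{gotz} now give
\[ P(n)\le\lambda(\rmH_I(L)_n)\le\varphi(n)=P(n)\qquad(n\ge g(P)). \]
Thus there are finitely many possibilities for $\psi^L_I$.

By Lemma \ref{small}, the $\mathbf j$-polynomial of $M$ exceeds that of $L$ by the constant $h^0(M)\le b$, so it too lies in a finite set. Finally, $\psi^M_I$ is nonnegative and nondecreasing, so Lemma \ref{gotz} (2) leaves only finitely many functions for each polynomial.
\end{proof}

\section{The shape of some $\mathbf j$-polynomials}

\subsubsection*{Unmixed modules}
By Theorem \ref{main}, the coefficients of an amenable $d$-sequence on an unmixed module have no gaps. They are subject to no further restriction.

\begin{Theorem}\label{class}
Let $1\le r<d$. For integers $a_0,\ldots,a_r$ the following conditions are equivalent.
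\begin{enumerate}
\item[{\rm(1)}] $\sum_{i=0}^ra_i\binom{n+r-i}{r-i}$ is the $\mathbf j$-polynomial of an amenable $d$-sequence of length $r$ of some unmixed module $M$ of dimension $d$.
\item[{\rm(2)}] For some $0\le c\le r$ we have $a_i>0$ for $i<c$ and $a_i=0$ for $i\ge c$.
\end{enumerate}
In that case $c=\max\{0,\,r+1-\depth M\}$, and $M$ can be taken to be an ideal of a regular local ring.
\end{Theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) and the value of $c$ follow from Theorem \ref{main}, since $\depth M\ge1$.

(2) $\Rightarrow$ (1) For a nonconstant monomial $w\in k[z_1,\ldots,z_d]$, let $m(w)$ be the largest index of a variable dividing $w$. A monomial ideal $J$ is {\em stable} if $z_jw/z_{m(w)}\in J$ for all monomials $w\in J$ and all $j<m(w)$. Let $m_q(J)$ be the number of minimal monomial generators $w$ with $m(w)=q$. Murai showed that every sequence $(m_1,\ldots,m_d)$ of nonnegative integers with $m_1=1$, in which each zero is followed only by zeros, comes from a stable ideal \cite[Remark 2.2]{HSV}. So we may choose a stable ideal $J$ with
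\[ (m_1(J),\ldots,m_d(J))=(1,\ldots,1,a_0,\ldots,a_{r-1}). \]
Let $M$ be its localization at $(z_1,\ldots,z_d)$, which is unmixed of dimension $d$. Put $x_s=z_{d+1-s}$ for $1\le s\le r$.

If a monomial $w\in J$ is not a minimal generator, then $w/z_j\in J$ for some $j$, and stability gives $w/z_{m(w)}\in J$. Let $0\le s\le r$, and let $V_s$ be the kernel of
\[ J/I_sJ\longrightarrow k[z_1,\ldots,z_d]/I_s=k[z_1,\ldots,z_{d-s}]. \]
By what we just saw, $V_s$ has as a basis the minimal generators $w$ with $m(w)>d-s$, and it is killed by all the variables. The target is a domain of positive dimension. Hence $V_s=\rmH^0_\m(M/I_sM)$, and $V_s$ is the annihilator in $M/I_sM$ of every nonconstant monomial in $z_1,\ldots,z_{d-s}$.

Thus $\xx$ is a filter regular $d$-sequence of $M$, and $h^0(M/I_sM)=\sum_{q>d-s}m_q(J)$. By \eqref{ghv}, $(-1)^i\rmj_i(\xx;M)=m_{d-r+i+1}(J)=a_i$ for $i<r$. Also $\rmj_r(\xx;M)=0=a_r$.
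\end{proof}

In particular, the value $\rmj_1=-1$ occurs for unmixed modules of every depth from $1$ to $r-1$. The inequality $\rmj_1<0$ therefore cannot be sharpened in terms of $r$, $d$ and the depth.

\subsubsection*{The remaining hypotheses}
The first example shows that amenability is needed in Theorem \ref{main}, both for the sign of $\rmj_1$ and for the criterion of regularity. It answers in the negative the question in \cite{GHV} of whether $\dim\rmH_I(M)=r$ implies $\rmj_1\le0$. That some hypothesis is needed in (iii) is remarked there.

\begin{Example}\label{nonamen}
Let $A=k[[x,y,z]]$, with maximal ideal $\n$, and let $J=(y^2,xz)$. Consider the subrings
\[ R_1=A\oplus Jt\subseteq A[t]/(t^2-xz),\qquad R_2=A\oplus Jt\oplus\n t^2\subseteq A[t]/(t^3-xz). \]
Both are complete local domains of dimension $3$. In both, $\xx=y,x$ is a partial system of parameters and a $d$-sequence, and the $\mathbf j$-transform has dimension $2$. Nevertheless:
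\begin{enumerate}
\item[(1)] $\rmj_1(\xx;R_1)=1$;
\item[(2)] $\rmj_1(\xx;R_2)=\rmj_2(\xx;R_2)=0$, and $\xx$ is not $R_2$-regular.
\end{enumerate}
\end{Example}

\begin{proof}
Both sets are closed under multiplication, because $J^2\subseteq\n$ and $xz\in J$. They are domains by Eisenstein's criterion, and they are finite over $A$ with residue field $k$. So we may compute over $A$, one summand at a time. Put $I=(x,y)$ and $Q=\gr_I(A)=k[[z]][X,Y]$. The summand $A$ contributes nothing to the $\mathbf j$-transform.

The module $J$ is the quotient of $A^2$ by the element $(xz,-y^2)$, whose initial form in $Q^2$ is $(zX,0)$. Since $Q$ is a domain, $\gr_I(J)\cong Q/(zX)\oplus Q$. Therefore $\rmH_I(J)\cong XQ/zXQ$, which has length $n$ in degree $n$.

For $\n$ we use the exact sequence
\[ 0\to I^{n+1}/I^{n+1}\n\to I^n\n/I^{n+1}\n\to Q_n. \]
It shows that $\rmH_I(\n)$ has length $n+2$ in degree $n$. Summing, we get
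\[ \psi^{R_1}_I(n)=\binom{n+2}2-(n+1),\qquad\psi^{R_2}_I(n)=2\binom{n+2}2. \]

We have $J/yJ\cong k[[x,z]]/(xz)\oplus k[[x,z]]$, and the kernel of $\n/y\n\to k[[x,z]]$ is isomorphic to $k$. So $x$ and $x^2$ have the same annihilator in each of $A/yA$, $J/yJ$ and $\n/y\n$. As the three summands are torsion-free, $\xx$ is a $d$-sequence. Finally $\depth R_2=\depth\n=1$, so $\xx$ is not $R_2$-regular.
\end{proof}

The second example shows that for $i\ge2$ the $d$-sequence hypothesis is needed in both directions of Theorem \ref{main}.

\begin{Example}
With $A$ and $\n$ as above, let $\xx=x,y,z$ and $L=(x^2,y^2)$. Being a full system of parameters, $\xx$ is amenable on $\n$ and on $L$. The modules $\gr_\n(\n)$ and $\gr_\n(L)$ have Hilbert series
\[ \frac{3-3\mathbf t+\mathbf t^2}{(1-\mathbf t)^3}\qquad\text{and}\qquad\frac{2-\mathbf t^2}{(1-\mathbf t)^3}, \]
so $\rmj_2(\xx;\n)=1$ and $\rmj_2(\xx;L)=-1$. Thus the unmixed module $L$ has depth $2>r-2$ and $\rmj_2<0$, while the unmixed module $\n\oplus L$ has depth $1=r-2$ and $\rmj_2=0$.
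\end{Example}

\end{document}
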